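\documentclass[preprint,3p,number]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\plus{\boxplus}
\newcommand\lra{\longrightarrow}
\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\val[1]{\llbracket #1\rrbracket}
\newcommand\one{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{A Decreasing Measure for the $\odot$-Calculus,\\ and its Application to Commuting Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz-Caro and Dowek have extended intuitionistic natural deduction with a
non-deterministic connective {\it sup} and with rules for adding proofs and
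multiplying them by scalars. They have shown, by reducibility, that proof
reduction strongly terminates. We give a short and self-contained proof of this
theorem, by assigning to each proof a positive integer that decreases at every
reduction step. The same integer decreases along commuting cuts, whose
termination they left for future work.
\end{abstract}

\begin{keyword}
Proof-reduction \sep Strong termination \sep Monotone functionals \sep Commuting cuts
\end{keyword}
\end{frontmatter}

\section{Introduction}

When two proofs of the same proposition can be added, one may ask whether the
cost of reducing a construction applied to a sum is smaller or larger than the
total cost of applying it to each summand.

The $\odot$-calculus of D\'iaz-Caro and Dowek \cite{DD23} suggests both answers.
When a sum commutes with an introduction, two introductions become one. When it
commutes with an elimination, one elimination becomes two. For both steps to
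lower the cost, introductions should be subadditive and eliminations
superadditive. We turn this observation into a termination proof: the sum of
proofs is interpreted as an addition, an introduction adds one, and an
elimination multiplies by an exponential of the weight of its major premise.

After recalling the calculus (Section~\ref{seccalculus}), we prove that every
reduction step decreases this interpretation (Section~\ref{sectermination}). This
gives the termination theorems of \cite[Sections 3.5 and 4.2]{DD23}, for open
proofs and unrestricted reduction, with or without scalars and ultra-reduction
rules. It also gives a bound on the length of reductions. We then show that the
interpretation handles commuting cuts without any change
(Section~\ref{seccommuting}). No termination result is assumed, not even that of
the simply typed $\lambda$-calculus.

The proof in \cite{DD23} uses the reducibility method of Tait and Girard. It
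enlarges the reduction relation with ultra-reduction rules, proves that sums and
products of terminating proofs terminate, proves by a second induction that they
preserve reducibility, and establishes an adequacy statement for each of the
other constructors. Reducibility is also the method used for the later variants
of the calculus \cite{DD22,DM24,DIM25,DM26}. A simpler argument is given in
\cite{DD25}. It still uses reducibility, and it avoids ultra-reduction by changing
the calculus, so that sums no longer commute with the elimination of the
disjunction. Here the calculus is unchanged. The reducibility sets, the inductions
on reduction lengths, and the separate analysis of sums and products are replaced
with one inequality for each group of rules.

Proving termination with monotone functionals is an idea of Gandy \cite{Gandy}. It
was developed by van de Pol \cite{Pol}, and applied to commuting cuts by van de
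Pol and Schwichtenberg \cite{PolSchwichtenberg} and by Czajka and Kop
\cite{CzajkaKop}, whose interpretation is the closest to ours. We borrow from this
line of work the pointwise addition of functionals, the collapse of a functional
to a number, the reading of a disjunction as a product, and the multiplication of
the branches of an elimination by a number extracted from its major premise. Our
contribution is to read the sum of proofs as that same pointwise addition, and to
give all the eliminations a single superadditive form. With these choices, the
rules that complicate the reducibility proof become immediate.

\section{The $\odot$-calculus}
\label{seccalculus}

\subsection{Proof-terms}

Propositions are built from $\top$ and $\bot$ with the binary connectives
$\Rightarrow$, $\wedge$, $\vee$, and $\odot$. Propositional constants, if wanted,
can be treated like $\top$ in Definition~\ref{values}. We present the terms of
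\cite{DD23} with all the eliminations gathered under one notation:
\begin{align*}
t ={}& x \mid t \plus t \mid \bullet t \mid \star \mid \lambda x.t \mid \pair{t}{t}
  \mid [t,t] \mid \inl(t) \mid \inr(t) \mid \kappa\{t\}\\
\kappa ={}& \delta_\top(\{\},t) \mid \delta_\bot(\{\}) \mid \{\}~t
  \mid \delta_\wedge^i(\{\},x.t) \mid \delta_\odot^i(\{\},x.t)
  \mid \delta_\vee(\{\},x.t,y.t) \mid \delta_\odot(\{\},x.t,y.t)
\end{align*}
where $i \in \{1,2\}$ and $\kappa\{t\}$ is the {\it elimination context} $\kappa$
with $t$ in its hole. We call $t$ the {\it major premise} of the elimination
$\kappa\{t\}$, and the terms displayed in $\kappa$ its {\it minor premises}. We
call $t \plus u$ a {\it sum}, $\bullet t$ a {\it product}, and the six forms from
$\star$ to $\inr(t)$ {\it introductions}. Bound variables may be renamed, and
$(u/x)t$ denotes capture-avoiding substitution. Figure~\ref{figtyping} lists the
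typing rules.

\begin{figure}[t]
\begin{gather*}
\frac{x:A \in \Gamma}{\Gamma \vdash x:A}\qquad
\frac{\Gamma \vdash t:A \quad \Gamma \vdash u:A}{\Gamma \vdash t \plus u:A}\qquad
\frac{\Gamma \vdash t:A}{\Gamma \vdash \bullet t:A}\qquad
\frac{}{\Gamma \vdash \star:\top}\qquad
\frac{\Gamma,x:A \vdash t:B}{\Gamma \vdash \lambda x.t:A \Rightarrow B}\\[1ex]
\frac{\Gamma \vdash t:A \quad \Gamma \vdash u:B}{\Gamma \vdash \pair{t}{u}:A \wedge B}\qquad
\frac{\Gamma \vdash t:A \quad \Gamma \vdash u:B}{\Gamma \vdash [t,u]:A \odot B}\qquad
\frac{\Gamma \vdash t:A}{\Gamma \vdash \inl(t):A \vee B}\qquad
\frac{\Gamma \vdash u:B}{\Gamma \vdash \inr(u):A \vee B}\\[1ex]
\frac{\Gamma \vdash t:\top \quad \Gamma \vdash u:C}{\Gamma \vdash \delta_\top(t,u):C}\qquad
\frac{\Gamma \vdash t:\bot}{\Gamma \vdash \delta_\bot(t):C}\qquad
\frac{\Gamma \vdash t:A \Rightarrow C \quad \Gamma \vdash u:A}{\Gamma \vdash t~u:C}\\[1ex]
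\frac{\Gamma \vdash t:A_1 \diamond A_2 \quad \Gamma,x:A_i \vdash v:C}
     {\Gamma \vdash \delta_\diamond^i(t,x.v):C}\quad(\diamond \in \{\wedge,\odot\})\\[1ex]
\frac{\Gamma \vdash t:A_1 \diamond A_2 \quad \Gamma,x:A_1 \vdash v:C \quad \Gamma,y:A_2 \vdash w:C}
     {\Gamma \vdash \delta_\diamond(t,x.v,y.w):C}\quad(\diamond \in \{\vee,\odot\})
\end{gather*}
\caption{Typing rules\label{figtyping}}
\end{figure}

\subsection{Proof reduction}

The rules, given in Figure~\ref{figreduction}, may be applied at any position of a
term, including under binders. The first three groups define the reduction of the
$\odot$-calculus. The fourth is the auxiliary ultra-reduction of \cite{DD23}. Our
argument does not need it, and we include it only because its termination is also
proved there.

\begin{figure}[t]
{\it Cuts}
\begin{align*}
\delta_\top(\star,u) &\lra \bullet u &
(\lambda x.t)~u &\lra (u/x)t\\
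\delta_\wedge^i(\pair{t_1}{t_2},x.v) &\lra (t_i/x)v &
\delta_\odot^i([t_1,t_2],x.v) &\lra (t_i/x)v\\
\delta_\vee(\inl(t_1),x.v,y.w) &\lra (t_1/x)v &
\delta_\vee(\inr(t_2),x.v,y.w) &\lra (t_2/y)w\\
\delta_\odot([t_1,t_2],x.v,y.w) &\lra (t_1/x)v &
\delta_\odot([t_1,t_2],x.v,y.w) &\lra (t_2/y)w
\end{align*}
{\it Commutations with an introduction}
\begin{align*}
\star \plus \star &\lra \star &
\bullet\star &\lra \star\\
(\lambda x.t) \plus (\lambda x.u) &\lra \lambda x.(t \plus u) &
\bullet(\lambda x.t) &\lra \lambda x.(\bullet t)\\
\pair{t}{u} \plus \pair{v}{w} &\lra \pair{t \plus v}{u \plus w} &
\bullet\pair{t}{u} &\lra \pair{\bullet t}{\bullet u}\\
[t,u] \plus [v,w] &\lra [t \plus v,u \plus w] &
\bullet[t,u] &\lra [\bullet t,\bullet u]
\end{align*}
{\it Commutations with an elimination}, for $\kappa = \delta_\vee(\{\},x.v,y.w)$
\[
\kappa\{t \plus u\} \lra \kappa\{t\} \plus \kappa\{u\} \qquad\qquad
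\kappa\{\bullet t\} \lra \bullet\kappa\{t\}
\]
{\it Ultra-reduction}
\[
t \plus u \lra t \qquad\qquad t \plus u \lra u \qquad\qquad \bullet t \lra t
\]
\caption{Reduction rules\label{figreduction}}
\end{figure}

By a {\it proof} we mean a term together with a typing derivation, so that each
subterm and each variable has a definite proposition. Every reduction step of the
term lifts to the derivation. Indeed, each constructor has a single typing rule, so
a derivation of a left-hand side contains derivations of its components
$t, u, v, \ldots$ These are reassembled into a derivation of the right-hand side,
with the same conclusion. In the case of a substitution, the axioms for the
variable are replaced with weakened copies of the derivation of the substituted
term. It is therefore enough to show that every proof {\it strongly terminates},
that is, has no infinite reduction sequence.

\section{Termination}
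\label{sectermination}

\subsection{Values}

A function $f$ is {\it monotone} if $a \leq b$ implies $f(a) \leq f(b)$. In
particular, constant functions are monotone.

\begin{definition}[Values]
\label{values}
To each proposition $A$ we attach an ordered set $D_A$, with an addition, an
element $\one$, and a {\it weight} $|a|$ for each $a \in D_A$.
\begin{itemize}
\item $D_\top$ and $D_\bot$ are the set $\{1,2,3,\ldots\}$, with its usual order
  and addition, $\one = 1$, and $|n| = n$.
\item $D_{A \Rightarrow B}$ is the set of monotone functions from $D_A$ to $D_B$.
  The order, the addition, and $\one$ are pointwise, and $|f| = |f(\one)|$.
\item $D_{A \wedge B}$, $D_{A \vee B}$, and $D_{A \odot B}$ are the set
  $D_A \times D_B$. The order, the addition, and $\one$ are componentwise, and
  $|(a_1,a_2)| = |a_1| + |a_2|$.
\end{itemize}
\end{definition}

The following facts hold for positive integers, and pass at once to function
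spaces and products. The addition is associative, commutative, and monotone (so a
sum of monotone functions is monotone), and $\one \leq a \leq a+b$. The weight is
a positive integer, it is monotone, and $|a+b| = |a|+|b|$.

For $n \geq 1$, we write $na$ for the sum of $n$ copies of $a$. We write
\[
a \succ b \qquad\text{when}\qquad a \geq b \text{ and } |a| > |b|.
\]
A chain of $\geq$ and $\succ$ that contains at least one $\succ$ yields $\succ$.
Moreover, the facts above give
\begin{align}
& a+b \succ a, \label{eqadd}\\
& na \succ mb \quad\text{if $n > m$ and $a \geq b$}, \label{eqmult}\\
& a+c \succ b+c,\quad na \succ nb,\quad (a,c) \succ (b,c),\quad (c,a) \succ (c,b)
  \quad\text{if $a \succ b$}. \label{eqcompat}
\end{align}

\subsection{The value of a proof}

A {\it valuation} $\rho$ of a context $\Gamma$ maps each variable $x:A$ of
$\Gamma$ to an element of $D_A$. Valuations are ordered pointwise.

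\begin{definition}[Value of a proof]
\label{interpretation}
The value $\val{t}_\rho \in D_A$ of a proof $\Gamma \vdash t:A$ is defined by
recursion on $t$. We write $\val{x.t}_\rho$ for the function
$a \mapsto \val{t}_{\rho,x=a}$, and leave $\rho$ implicit when it is fixed. For
variables, sums, products, and introductions, we let
\begin{align*}
\val{x} &= \rho(x) &
\val{t \plus u} &= \val{t} + \val{u} &
\val{\bullet t} &= 2\val{t}\\
\val{\star} &= \one &
\val{\lambda x.t} &= \val{x.t} + \one &
\val{\pair{t}{u}} = \val{[t,u]} &= (\val{t},\val{u}) + \one\\
\val{\inl(t)} &= (\val{t},\one) + \one &
\val{\inr(u)} &= (\one,\val{u}) + \one.
\end{align*}
For all the eliminations, we let
\[
\val{\kappa\{t\}} = \val{\kappa}(\val{t})
\qquad\text{with}\qquad
\val{\kappa}(a) = 3^{|a|}\,F_\kappa(a),
\]
where $F_\kappa$ is given by the following table, in which $a_1$ and $a_2$ are the
components of $a$.
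\[
\begin{array}{|l|l|}
\hline
\kappa & F_\kappa(a)\\
\hline
\delta_\top(\{\},u) & \val{u}\\
\delta_\bot(\{\}) & \one\\
\{\}~u & |\val{u}|\; a(\val{u})\\
\delta_\wedge^i(\{\},x.v),\ \delta_\odot^i(\{\},x.v) & \val{x.v}(a_i)\\
\delta_\vee(\{\},x.v,y.w),\ \delta_\odot(\{\},x.v,y.w) & \val{x.v}(a_1) + \val{y.w}(a_2)\\
\hline
\end{array}
\]
\end{definition}

\begin{proposition}[Monotonicity]
\label{monotonicity}
The value $\val{t}_\rho$ is an element of $D_A$ and is monotone in $\rho$. The
functions $\val{x.t}$ and $F_\kappa$ are monotone.
\end{proposition}

\begin{proof}
We use induction on $t$. If $\val{t}_{\rho,x=a}$ is monotone in $\rho$ and $a$,
then $\val{x.t}_\rho$ is a monotone function, which depends monotonically on
$\rho$. Apart from this operation, the clauses and the table only use constants,
addition, pairing, projections, the weight, $n \mapsto 3^n$, $(n,a) \mapsto na$,
and the application $(f,a) \mapsto f(a)$ of a monotone function. Each of these is
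monotone in all its arguments.
\end{proof}

\begin{proposition}[Substitution]
\label{substitution}
The value $\val{t}_\rho$ depends only on the restriction of $\rho$ to the free
variables of $t$, and $\val{(u/x)t} = \val{x.t}(\val{u})$.
\end{proposition}

\begin{proof}
Both claims are clear for a variable. They pass to any other proof, since its
value is computed from the values of its immediate subproofs only. For the second
claim, we choose the bound variables of $t$ different from $x$ and not free in
$u$, so that, by the first claim, changing their values does not change $\val{u}$.
\end{proof}

The next proposition is the reason for the factor $3^{|a|}$.

\begin{proposition}[Eliminations]
\label{eliminations}
For every elimination context $\kappa$,
\begin{enumerate}
\item $\val{\kappa}(a) \succ 2F_\kappa(a)$,
\item $\val{\kappa}(a) \succ \val{\kappa}(b)$ whenever $a \succ b$,
\item $\val{\kappa}(a+b) \succ \val{\kappa}(a) + \val{\kappa}(b)$.
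\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{eqmult} and the monotonicity of $F_\kappa$. The first item follows
from $3^{|a|} > 2$, and the second from $3^{|a|} > 3^{|b|}$ and
$F_\kappa(a) \geq F_\kappa(b)$. For the third, as $|a|, |b| \geq 1$,
\[
3^{|a|+|b|} F_\kappa(a+b) \succ (3^{|a|} + 3^{|b|}) F_\kappa(a+b)
\geq 3^{|a|} F_\kappa(a) + 3^{|b|} F_\kappa(b). \qedhere
\]
\end{proof}

\subsection{Reduction decreases the value}

\begin{proposition}[Rules]
\label{rules}
If a proof $l$ reduces to $r$ at the root, then $\val{l} \succ \val{r}$ for every
valuation.
\end{proposition}

\begin{proof}
We take the four groups of Figure~\ref{figreduction} in turn.
\begin{itemize}
\item {\it Cuts.} Here $\val{l} = \val{\kappa}(a)$, where $a$ is the value of an
  introduction. By Proposition~\ref{eliminations}(1), it is enough to check that
  $2F_\kappa(a) \geq \val{r}$. For $\delta_\top$, this is an equality. In the
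  other cases, Propositions~\ref{monotonicity} and~\ref{substitution} even give
  $F_\kappa(a) \geq \val{r}$. Indeed, for $(\lambda x.t)~u$,
  \[
  F_\kappa(a) \geq a(\val{u}) \geq \val{x.t}(\val{u}) = \val{r}.
  \]
  In each remaining rule, $r$ has the form $(t_i/z)p$, where $z.p$ is the branch
  that $F_\kappa$ applies to $a_i$, and $a_i = \val{t_i} + \one$. Hence
  \[
  F_\kappa(a) \geq \val{z.p}(a_i) \geq \val{z.p}(\val{t_i}) = \val{r}.
  \]

\item {\it Commutations with an introduction.} We have $\val{l} = \val{r} + \one$,
  and \eqref{eqadd} applies. For the sum, this equality is $2 = 1+1$ in the case
  of $\star$. In the other cases it is
  $(a+\one) + (b+\one) = (a+b+\one) + \one$, since functions and pairs are added
  pointwise. For the product, the computation is the same, with $b = a$.

\item {\it Commutations with an elimination.} This is
  Proposition~\ref{eliminations}(3), with $b = a$ for the product.

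\item {\it Ultra-reduction.} This is \eqref{eqadd}. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Decrease]
\label{decrease}
If $t$ is a proof and $t \lra t'$, then $\val{t} \succ \val{t'}$ for every
valuation.
\end{theorem}

\begin{proof}
We use induction on the depth of the reduced subproof. A step at the root is
covered by Proposition~\ref{rules}. Otherwise, an immediate subproof $u$ of $t$
reduces to $u'$, and $\val{u} \succ \val{u'}$ for every valuation of the context
of $u$.
\begin{itemize}
\item If $t$ is a sum, a product, or an introduction, we apply \eqref{eqcompat}.
  When $t = \lambda x.u$, we first note that $\val{x.u} \succ \val{x.u'}$: the
  inequality $\geq$ holds at every point, and the weights are those of the values
  at $\one$.

\item If $u$ is the major premise of an elimination, we apply
  Proposition~\ref{eliminations}(2).

\item If $u$ is a minor premise, the step changes a context $\kappa$ into
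  $\kappa'$. By \eqref{eqcompat}, it is enough to check that
  $F_\kappa(a) \succ F_{\kappa'}(a)$ for all $a$. For an application, this follows
  from \eqref{eqmult}, as $|\val{u}| > |\val{u'}|$ and
  $a(\val{u}) \geq a(\val{u'})$. For the other eliminations, $F_\kappa(a)$ is the
  value of $u$ in some valuation, possibly added to a value that does not change,
  and we apply the induction hypothesis and \eqref{eqcompat}. \qedhere
\end{itemize}
\end{proof}

Let $\mu(t)$ be the weight of $\val{t}_\rho$, where $\rho$ maps every variable to
$\one$.

\begin{corollary}[Termination]
\label{termination}
If $\Gamma \vdash t:A$, every reduction sequence starting from $t$ has fewer than
$\mu(t)$ steps. In particular, $t$ strongly terminates.
\end{corollary}

\begin{proof}
The integer $\mu(t)$ is positive and, by Theorem~\ref{decrease}, each step makes
it smaller.
\end{proof}

\begin{example}
Let $\kappa = \delta_\vee(\{\},x.x,y.y)$, with a hole of type $\top \vee \top$.
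Along the sequence
\[
\kappa\{\inl(\star) \plus \inr(\star)\}
\lra \kappa\{\inl(\star)\} \plus \kappa\{\inr(\star)\}
\lra \star \plus \kappa\{\inr(\star)\}
\lra \star \plus \star \lra \star
\]
the measure $\mu$ takes the values $3^8 \times 8$, $648$, $325$, $2$, and $1$.
\end{example}

\subsection{Scalars}

Given a field $\mathcal S$, the $\odot^{\mathcal S}$-calculus has, for each
$s \in \mathcal S$, a constant $s.\star$ in place of $\star$ and a product
$s \bullet t$ in place of $\bullet t$, with the same typing rules. The three rules
that mention $\star$ become
\[
\delta_\top(s.\star,u) \lra s \bullet u \qquad
{s.\star} \plus {s'.\star} \lra (s+s').\star \qquad
s \bullet {s'.\star} \lra (s \times s').\star
\]
and, in each of the other rules, all the occurrences of $\bullet$ carry the same
scalar.

\begin{corollary}[Termination with scalars]
\label{scalars}
Corollary~\ref{termination} holds for the $\odot^{\mathcal S}$-calculus, with
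$\mu$ computed after erasing the scalars.
\end{corollary}

\begin{proof}
As observed in \cite{DD23}, erasing the scalars turns a proof into a proof of the
$\odot$-calculus, and a reduction step into a reduction step.
\end{proof}

\begin{remark}
The same values apply to the in-left-right-+-calculus of \cite{DD25}, if its third
introduction of the disjunction is given the value
$\val{\mathit{inlr}(t,u)} = (\val{t},\val{u}) + \one$. Its cuts satisfy
$F_\kappa(a) \geq \val{r}$, and its rules merging two introductions satisfy
$\val{l} \geq \val{r} + \one$. So the change of calculus made there is not needed
to obtain a simple termination proof.
\end{remark}

\section{Application to commuting cuts}
\label{seccommuting}

Commuting cuts move an elimination into the minor premises of another. They are
not considered in \cite{DD23}, where their termination is left for future work. We
add them in their usual form, and we also let sums and products commute with every
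elimination. Thus, for every $\kappa$, with $x$ and $y$ not free in $\kappa$, we
add the following rules, which again lift to typing derivations.
\begin{align*}
\kappa\{\delta_\bot(t)\} &\lra \delta_\bot(t)\\
\kappa\{\delta_\top(t,u)\} &\lra \delta_\top(t,\kappa\{u\})\\
\kappa\{\delta_\diamond^i(t,x.v)\} &\lra \delta_\diamond^i(t,x.\kappa\{v\})
  && (\diamond \in \{\wedge,\odot\})\\
\kappa\{\delta_\diamond(t,x.v,y.w)\} &\lra \delta_\diamond(t,x.\kappa\{v\},y.\kappa\{w\})
  && (\diamond \in \{\vee,\odot\})\\
\kappa\{t \plus u\} &\lra \kappa\{t\} \plus \kappa\{u\}\\
\kappa\{\bullet t\} &\lra \bullet\kappa\{t\}
\end{align*}

\begin{theorem}[Termination with commuting cuts]
Theorem~\ref{decrease} and Corollaries~\ref{termination} and~\ref{scalars} still
hold when these rules are added.
\end{theorem}

\begin{proof}
Only Proposition~\ref{rules} has to be extended. The last two rules are covered by
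Proposition~\ref{eliminations}(3). Iterating that inequality also gives
$\val{\kappa}(nb) \succ n\val{\kappa}(b)$ for all $n \geq 2$.

Each of the first four rules has the form
$\kappa\{\kappa_1\{t\}\} \lra \kappa_2\{t\}$. Let $a = \val{t}$ and $n = 3^{|a|}$.
As $x$ and $y$ are not free in $\kappa$, the function $\val{\kappa}$ does not
depend on their values. We have
$\val{\kappa}(F_{\kappa_1}(a)) \geq F_{\kappa_2}(a)$: for the first rule because
$\one$ is the least value, for the second and the third because the two sides are
equal, and for the fourth by Proposition~\ref{eliminations}(3). Therefore
\[
\val{\kappa\{\kappa_1\{t\}\}} = \val{\kappa}(nF_{\kappa_1}(a))
\succ n\val{\kappa}(F_{\kappa_1}(a)) \geq nF_{\kappa_2}(a) = \val{\kappa_2\{t\}}.
\qedhere
\]
\end{proof}

\section{Conclusion}

The termination of the $\odot$-calculus follows from a single interpretation, in
which $\wedge$, $\vee$, and $\odot$ have the same values. Non-determinism causes no
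difficulty, because the value of an elimination already accounts for both
branches. The commutation of sums with eliminations and the commuting cuts are
both consequences of superadditivity.

Some questions remain. The bound $\mu(t)$ is very coarse, as the example shows, and
we have not looked for an optimal one. Also, the sets $D_A$ are built by recursion
on propositions, so an extension to impredicative polymorphism would require other
tools, perhaps those of \cite{CzajkaKop}.

\end{document}
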